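# Lefschetz–Pontrjagin Duality from a Morse Function

Claude

*Autonomous unpublished manuscript*

**Abstract.** A short proof is given of the duality theorem of Harvey and Lawson for differential characters on a compact oriented manifold with boundary. A Morse function divides the manifold into two pieces on which the relevant homology is torsion-free. Each character is then presented by two smooth forms, and the pairing $(\alpha*\beta)[X]$ becomes an ordinary integral. Duality follows from Stokes' theorem and the duality of two lattices. Both the Cheeger–Simons and the de Rham–Federer characters are treated.

**Table of Contents**

0. Introduction
1. Characters and Smooth Duals
2. The Splitting
3. The Presentation by Forms
4. The Pairing
5. The Duality Theorem
6. Sparks

## §0. Introduction

The differential characters of Cheeger and Simons [CS] extend the holonomy of a circle bundle to cycles of every dimension. They combine differential forms with integral cohomology, and they carry a product $*$ which refines both the wedge and the cup product.

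Harvey, Lawson and Zweck [HLZ] discovered that this product makes the theory self-dual in the sense of Pontrjagin. Harvey and Lawson [HL, Theorem 5.1] then treated a compact oriented $n$-manifold $X$ with boundary. They showed that the pairing
$$
\hat H^k(X,\partial X)\times \hat H^{n-k-1}(X)\longrightarrow S^1,\qquad (\alpha,\beta)\mapsto(\alpha*\beta)[X],
$$
identifies each group with the smooth Pontrjagin dual of the other.

Their proof sets up two exact sequences and constructs the product by intersecting currents. It then detects in turn the curvature, the torsion class (by linking numbers) and the remaining torus component of a character. For manifolds without boundary, Becker, Benini, Schenkel and Szabo [BBSS] replaced currents by singular cochains. Their argument also rests on exact sequences, together with the product of [CS], which requires a cochain homotopy between wedge and cup. Related dualities with differential homology were recently obtained by similar means in [FC].

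The proof given here needs no exact sequences of character groups, no linking numbers, no cohomology with circle coefficients, and neither construction of the product. We write $X=U\cup V$, where $U$ contains the handles of index $\le k$ and $V$ contains the others. On $U$ a character of degree $k$ is given by a smooth form $a$, and what remains is determined by its curvature $\phi$. In the same way, using $V$, a character of degree $n-k-1$ is given by two forms $b,\psi$. The pairing is then
$$
\int_X a\wedge(db+\psi)+(-1)^{k+1}\int_X\phi\wedge b \pmod{\mathbb Z}.
$$
Torsion never has to be considered, because the top homology of each piece is free. The formula is symmetric, so one argument handles both duality maps. The inputs are the existence of a self-indexing Morse function, de Rham's theorem, and classical Lefschetz duality for $U$ and $V$.

The ingredients have precedents. Simons and Sullivan [SS] represent a character by a form on a neighborhood of a cycle having no higher cohomology, and Bär and Becker [BB] use a similar device. On closed 3-manifolds, Thuillier [T₁], [T₂] describes characters, their product and their Pontrjagin dual through a Heegaard splitting, which is the case $n=3$, $k=1$ of our splitting. Turning a Morse function upside down is the classical route to Poincaré duality [M]. The contribution here is to use the two pieces together to prove character duality.

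Sections 1–5 contain the complete proof for Cheeger–Simons characters. In [HL] the theorem is written in terms of currents, and §6 verifies that those groups have the same presentation and the same pairing. Only definitions are taken from [HL].

## §1. Characters and smooth duals

Let $X$ be a compact oriented $n$-manifold. Throughout, $(A,B)$ is either $(\partial X,\emptyset)$ or $(\emptyset,\partial X)$, and $p,q\ge0$ satisfy $p+q=n-1$. We write $S^1=\mathbb R/\mathbb Z$, and $\equiv$ denotes equality mod $\mathbb Z$. Singular chains are smooth and have integer coefficients unless otherwise indicated. Integrals with no domain are over $X$.

For a pair $(Y,Z)$, let $\mathcal E^j(Y,Z)$ be the smooth $j$-forms on $Y$ whose pull-back to $Z$ is zero. Let $\mathcal Z_0^j(Y,Z)$ be the closed ones with integral periods on the relative cycles $Z_j(Y,Z)$. By de Rham's theorem the cohomology of $\mathcal E^*(Y,Z)$ is $H^j(Y,Z;\mathbb R)=\operatorname{Hom}(H_j(Y,Z),\mathbb R)$. The image of $\mathcal Z_0^j(Y,Z)$ in this space is a lattice, called the **integral lattice**. Stokes' theorem gives
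$$
\int a\wedge db=(-1)^{p+1}\int da\wedge b\qquad\text{for } a\in\mathcal E^p(X,A),\ b\in\mathcal E^q(X,B).\tag{1.1}
$$

**Definition 1.2.** The group $\hat H^p(X,A)$ of **differential characters** consists of the homomorphisms $\alpha:Z_p(X,A)\to S^1$ for which there is a form $\Phi\in\mathcal E^{p+1}(X,A)$ with $\alpha(\partial w)\equiv\int_w\Phi$ for all $(p+1)$-chains $w$.

A form of positive degree vanishes if its integral over every simplex is an integer. Hence $\Phi$, the **curvature**, is unique and closed. Integration of a form $a\in\mathcal E^p(X,A)$ over cycles defines a character $\langle a\rangle$ with curvature $da$. These **smooth characters** form an open subgroup, carrying the quotient of the $C^\infty$-topology, and this determines the topology of $\hat H^p(X,A)$.

**Definition 1.3.** The **smooth dual** $\operatorname{Hom}_\infty(\hat H^q(X,B),S^1)$ consists of the homomorphisms $f:\hat H^q(X,B)\to S^1$ for which there is a form $\omega\in\mathcal Z_0^{p+1}(X,A)$ with
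$$
f\langle b\rangle\equiv\int b\wedge\omega\qquad\text{for all } b\in\mathcal E^q(X,B).
$$

Such an $f$ is continuous on an open subgroup, and hence continuous. So this agrees with [HL, Definitions 4.2 and 4.6].

## §2. The splitting

Choose a self-indexing Morse function $g:X\to[-\frac12,n+\frac12]$ as in [M, Theorem 4.8]. Thus $g^{-1}(-\frac12)=A$, $g^{-1}(n+\frac12)=B$, and the critical points are interior, with $g=j$ at those of index $j$. Set
$$
U=\{g\le p+\tfrac23\}\qquad\text{and}\qquad V=\{g\ge p+\tfrac13\}.
$$
Smooth forms on $U$ or $V$ extend smoothly to $X$. Replacing $g$ by $n-g$ interchanges $(A,p,U)$ with $(B,q,V)$. Every statement below therefore has a **mirror image**, with the same proof.

**Lemma 2.1.** *The group $H_p(U,A)$ is free, and $H_{p+1}(U,A)=H_p(X,U)=0$.*

**Proof.** Up to homotopy, $U$ is obtained from $A$ by attaching cells of dimension $\le p$, and $X$ is obtained from $U$ by attaching cells of dimension $\ge p+1$ [M, §3]. ∎

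**Lemma 2.2.** *The pairing*
$$
H^p(U,A;\mathbb R)\times H^{q+1}(X,V;\mathbb R)\to\mathbb R,\qquad (a,\psi)\mapsto\int_U a\wedge\psi,
$$
*is perfect. A class on either side lies in the integral lattice if and only if it pairs integrally with the integral lattice on the other side.*

**Proof.** The boundary of $U$ is the disjoint union of $A$ and $\Sigma=\{g=p+\frac23\}$, and $U\cap V$ is a collar of $\Sigma$. Excision and Lefschetz duality [Ha, Theorem 3.43] give
$$
H^{q+1}(X,V;\mathbb Z)\cong H^{n-p}(U,\Sigma;\mathbb Z)\cong H_p(U,A).
$$
Under this isomorphism the pairing is, up to sign, integration of $a$ over cycles. ∎

## §3. The presentation by forms

**Proposition 3.1.** *There is a homomorphism $\mathcal Z_0^{p+1}(X,U)\to\hat H^p(X,A)$, $\phi\mapsto\alpha_\phi$, such that $\alpha_\phi$ has curvature $\phi$ and the following hold.*

**(A)** *Every character equals $\langle a\rangle+\alpha_\phi$ for some $a\in\mathcal E^p(X,A)$ and $\phi\in\mathcal Z_0^{p+1}(X,U)$.*

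**(B)** *$\langle a\rangle=\alpha_\phi$ if and only if $a|_U\in\mathcal Z_0^p(U,A)$ and $\phi=da$.*

Note that $a|_U\in\mathcal Z_0^p(U,A)$ implies $da\in\mathcal Z_0^{p+1}(X,U)$, by Stokes' theorem.

**Proof.** Since $H_p(X,U)=0$, every $z\in Z_p(X,A)$ can be written as $z'+\partial w$ with $z'\in Z_p(U,A)$. Set $\alpha_\phi(z)\equiv\int_w\phi$. Two choices of $w$ differ by a relative cycle of $(X,U)$, so this is well defined. It is a character with curvature $\phi$ which vanishes on $Z_p(U,A)$.

Conversely, suppose a character with curvature $\phi$ vanishes on $Z_p(U,A)$. Then $\int_w\phi\in\mathbb Z$ whenever $\partial w$ lies in $U$. Hence $\phi\in\mathcal Z_0^{p+1}(X,U)$, and the character is $\alpha_\phi$. So the $\alpha_\phi$ are exactly the characters vanishing on $Z_p(U,A)$, which proves (B).

For (A), let $\alpha$ have curvature $\Phi$. Since $H_{p+1}(U,A)=0$, there is $a\in\mathcal E^p(X,A)$ with $da=\Phi$ on $U$. Then $\alpha-\langle a\rangle$ induces a homomorphism $H_p(U,A)\to S^1$. Since $H_p(U,A)$ is free, this homomorphism lifts to $\mathbb R$, and so it is given by a closed form in $\mathcal E^p(U,A)$. After an extension of that form is added to $a$, the character $\alpha-\langle a\rangle$ vanishes on $Z_p(U,A)$. ∎

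The mirror image of this proposition presents each element of $\hat H^q(X,B)$ as $\langle b\rangle+\beta_\psi$, with $b\in\mathcal E^q(X,B)$ and $\psi\in\mathcal Z_0^{q+1}(X,V)$. From now on we use no other description of the groups.

## §4. The pairing

For $\alpha=\langle a\rangle+\alpha_\phi$ and $\beta=\langle b\rangle+\beta_\psi$, set
$$
\begin{aligned}
[\alpha,\beta]&\equiv\int a\wedge(db+\psi)+(-1)^{p+1}\int\phi\wedge b\\
&=\int a\wedge\psi+(-1)^{p+1}\int(da+\phi)\wedge b.
\end{aligned}\tag{4.1}
$$
The two expressions agree by (1.1).

**Proposition 4.2.** *Formula (4.1) defines a biadditive map $\hat H^p(X,A)\times\hat H^q(X,B)\to S^1$. Its mirror image satisfies $[\beta,\alpha]=(-1)^{(p+1)(q+1)}[\alpha,\beta]$.*

**Proof.** Commuting the factors in the first line of (4.1) gives the mirror image of the second line, with the stated sign. It therefore suffices to show that (4.1) is an integer when $\langle a\rangle+\alpha_\phi=0$. In that case (B) gives $da+\phi=0$ and $a|_U\in\mathcal Z_0^p(U,A)$. The second line reduces to $\int a\wedge\psi$, which is an integer by Lemma 2.2. ∎

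**Remark 4.3.** We have $[\alpha,\beta]=(\alpha*\beta)[X]$. For the product used in [HL] this is Proposition 6.3 below. For the product of [CS] (see [BBSS, §§2–3] for the relative case) it is seen as follows. If $\Phi,\Psi$ are the curvatures, that product satisfies $\langle a\rangle*\beta=\langle a\wedge\Psi\rangle$ and $\alpha*\langle b\rangle=(-1)^{p+1}\langle\Phi\wedge b\rangle$. This accounts for all the terms of (4.1).

It remains to see that $(\alpha_\phi*\beta_\psi)[X]=0$. Lift $\alpha_\phi$ and $\beta_\psi$ to real cochains vanishing on $U$ and on $V$ respectively. The cochain defining the product is natural and bilinear in the lifts and curvatures, so it vanishes on every simplex contained in $U$ or in $V$. The class $[X]$ is represented by a sum of such simplices.

## §5. The duality theorem

**Theorem 5.1.** *Let $X$ be a compact oriented $n$-manifold with boundary, and let $0\le k\le n-1$. The pairing $(\alpha,\beta)\mapsto(\alpha*\beta)[X]=[\alpha,\beta]$ induces isomorphisms*
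$$
\begin{aligned}
\mathcal D&:\hat H^k(X,\partial X)\xrightarrow{\ \cong\ }\operatorname{Hom}_\infty(\hat H^{n-k-1}(X),S^1),\\
\mathcal D'&:\hat H^{n-k-1}(X)\xrightarrow{\ \cong\ }\operatorname{Hom}_\infty(\hat H^k(X,\partial X),S^1).
\end{aligned}
$$

**Proof.** By Proposition 4.2 it is enough to show, for either choice of $(A,B)$, that $\alpha\mapsto[\alpha,\cdot\,]$ maps $\hat H^p(X,A)$ bijectively onto $\operatorname{Hom}_\infty(\hat H^q(X,B),S^1)$. For $\alpha=\langle a\rangle+\alpha_\phi$ we have
$$
[\alpha,\langle b\rangle]\equiv(-1)^{p+1}\int(da+\phi)\wedge b\qquad\text{and}\qquad[\alpha,\beta_\psi]\equiv\int a\wedge\psi.\tag{5.2}
$$
Since $da+\phi\in\mathcal Z_0^{p+1}(X,A)$, the first formula shows that $[\alpha,\cdot\,]$ is smooth.

*Injectivity.* Suppose $[\alpha,\cdot\,]=0$. Since $b$ can be multiplied by any real number, the first formula forces $da+\phi=0$. In particular $a$ is closed on $U$. The second formula and Lemma 2.2 then give $a|_U\in\mathcal Z_0^p(U,A)$. By (B), $\langle a\rangle=\alpha_{da}=-\alpha_\phi$, so $\alpha=0$.

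*Surjectivity.* Let $f$ be smooth. Absorbing a sign into $\omega$, write $f\langle b\rangle\equiv(-1)^{p+1}\int\omega\wedge b$. By Lemma 2.1 there is $a\in\mathcal E^p(X,A)$ with $da=\omega$ on $U$. For any such $a$ put
$$
\phi=\omega-da\qquad\text{and}\qquad h(\psi)\equiv f(\beta_\psi)-\int a\wedge\psi\quad\text{for }\psi\in\mathcal Z_0^{q+1}(X,V).
$$
Then $\phi$ is closed and vanishes on $U$. If $b\in\mathcal E^q(X,B)$ and $b|_V\in\mathcal Z_0^q(V,B)$, then $\beta_{db}=\langle b\rangle$ by the mirror image of (B). So (1.1) gives
$$
h(db)\equiv(-1)^{p+1}\int\phi\wedge b.\tag{5.3}
$$

We use (5.3) twice. First, if $b$ vanishes on $V$, then $\phi\wedge b=0$. Hence $h$ descends to the integral lattice in $H^{q+1}(X,V;\mathbb R)$, where it lifts to a real-valued homomorphism. By Lemma 2.2, $h(\psi)\equiv\int a'\wedge\psi$ for some $a'\in\mathcal E^p(X,A)$ which is closed on $U$. Replacing $a$ by $a+a'$, we may assume that $h=0$.

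Now (5.3) says that $\phi$ pairs integrally with every form in $\mathcal Z_0^q(V,B)$. By the mirror image of Lemma 2.2, $\phi\in\mathcal Z_0^{p+1}(X,U)$. Set $\alpha=\langle a\rangle+\alpha_\phi$. By (5.2), $[\alpha,\cdot\,]$ agrees with $f$ on every $\langle b\rangle$ and every $\beta_\psi$. These generate $\hat H^q(X,B)$, so $[\alpha,\cdot\,]=f$. ∎

If one adopts the convention $\hat H^{-1}=H^0(\,\cdot\,;\mathbb Z)$, the additional cases $k=-1,n$ are just the duality between $\mathbb Z^r$ and $(S^1)^r$.

The density statement which accompanies the theorem in [HL] follows, as it does there, by smoothing currents.

**Corollary 5.4.** *The images of $\mathcal D$ and $\mathcal D'$ are dense, for the compact-open topology, in the groups of all continuous homomorphisms to $S^1$.*

**Proof.** Let $f:\hat H^q(X,B)\to S^1$ be a continuous homomorphism. Then $f\langle b\rangle\equiv\ell(b)$ for a continuous linear functional $\ell$ on $\mathcal E^q(X,B)$ which is integral on $\mathcal Z_0^q(X,B)$. By Lefschetz duality there is $\omega\in\mathcal Z_0^{p+1}(X,A)$ with $\ell(b)=\int b\wedge\omega$ for all closed $b$. Since $d$ has closed range, the open mapping and Hahn–Banach theorems give $\ell(b)=\int b\wedge\omega+T(db)$ for a continuous functional $T$ on $\mathcal E^{q+1}(X,B)$.

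Write $\Psi$ for the curvature of $\beta$. The homomorphism $\beta\mapsto f(\beta)-T(\Psi)$ is smooth. The functionals $\Psi\mapsto\int a\wedge\Psi$, with $a\in\mathcal E^p(X,A)$, separate the points of the Fréchet space $\mathcal E^{q+1}(X,B)$. They therefore approximate $T$ uniformly on compact sets. Since $\int a\wedge\Psi\equiv[\langle a\rangle,\beta]$, the result follows. ∎

## §6. Sparks

We now show that the preceding proof applies without change to the groups and the product of [HL, Definition 1.2 and (3.2)]. Equations between currents are read on the interior of $X$.

Let $\mathcal L^p(X,A)$ denote the integrable $p$-forms which are smooth near $A$ and pull back to zero on $A$. A **spark** is a form $c\in\mathcal L^p(X,A)$ with $dc=\Phi-R$, where $\Phi\in\mathcal E^{p+1}(X,A)$ and $R$ is a rectifiable current supported away from $A$. Two sparks are equivalent if they differ by $de+S$, where $e\in\mathcal L^{p-1}(X,A)$ and $S$ is rectifiable and supported away from $A$. The classes $\langle c\rangle$ form the group $\hat{\mathbb H}^p(X,A)$. Its smooth characters, topology and smooth dual are defined as in §1.

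Put $W=X-A$ and $O=\{g>p+\frac12\}$. Then $B\subset O\subset W$, and every form vanishing on $U$ has compact support in $O$. A **chain in $O$** (or in $W$) means a flat chain with compact support there, taken modulo those supported in $B$. We use three standard facts about currents.

- **(F1)** Real and integral flat chains compute the real and integral singular homology of $(O,B)$, $(W,B)$ and $(W,O)$, with a smooth singular cycle corresponding to its current of integration [F₁, §4.4], [F₂, §3].
- **(F2)** A chain in $O$ has the form $c+de$, with $c,e$ integrable forms compactly supported in $O$. An integral chain has the same form with $c,e$ rectifiable. The same holds for $W$ [F₁, 4.1.18, 4.1.24].
- **(F3)** If $dc=\Phi-R$ with $\Phi$ smooth of positive degree and $R$ integrally flat, then $\Phi$ is closed and is determined by $c$ [HLZ, 1.5].

By (F3) the curvature $\Phi$ depends only on $\langle c\rangle$. By (F2) we may allow $c$ and $e$ in the definition of sparks and their equivalence to be chains in $W$, without changing the group.

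A collar of $A$ has no cohomology relative to $A$. So a spark which is closed near $A$ can be made to vanish near $A$ by subtracting an element of $d\mathcal E^{p-1}(X,A)$. The inclusions $(O,B)\subset(V,B)$ and $(W,O)\subset(X,V)$ induce isomorphisms in homology. Hence Lemma 2.2 and its mirror image say that regarding forms as currents gives isomorphisms
$$
H^p(U,A;\mathbb R)\cong H_{q+1}(W,O;\mathbb R),\qquad H^{p+1}(X,U;\mathbb R)\cong H_q(O,B;\mathbb R),\tag{6.1}
$$
which match the integral lattices. In the first isomorphism, representatives are extended to $X$ and chosen to vanish near $A$.

**Proposition 6.2.** *Proposition 3.1 holds for $\hat{\mathbb H}^p(X,A)$, and each $\alpha_\phi$ is represented by a spark compactly supported in $O$.*

**Proof.** Let $\phi\in\mathcal Z_0^{p+1}(X,U)$. By (6.1), $\phi-R=dc$ for chains $c,R$ in $O$ with $R$ rectifiable. Set $\alpha_\phi=\langle c\rangle$. The difference of two choices satisfies $dc=-R$. By the mirror image of Lemma 2.1, $H_q(O,B)$ is free and $H_{q+1}(O,B;\mathbb R)=0$. Hence $R=dS$ for a rectifiable chain $S$ in $O$, and the cycle $c+S$ is a boundary. So $\alpha_\phi$ is well defined, and it is additive in $\phi$.

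Both (A) and (B) come from the following observation.

> $(\dagger)$ Let $c$ be a chain in $W$ with $dc=\phi-R$, where $\phi$ is smooth and vanishes on $U$, and $R$ is rectifiable in $O$. If the class of $c$ in $H_{q+1}(W,O;\mathbb R)$ is integral, then $\phi\in\mathcal Z_0^{p+1}(X,U)$ and $\langle c\rangle=\alpha_\phi$.

Indeed, $c=S+de+c'$, where $S$ is a singular cycle of $(W,O)$, $e$ is a chain in $W$, and $c'$ is a chain in $O$. Then $dc'=\phi-(R+dS)$. So $\phi$ has integral class by (6.1), and $\langle c\rangle=\langle c'\rangle=\alpha_\phi$.

For (B), suppose $a|_U\in\mathcal Z_0^p(U,A)$. Make $a$ vanish near $A$ and apply $(\dagger)$ with $R=0$ to get $\langle a\rangle=\alpha_{da}$. Conversely, suppose $\langle a\rangle=\alpha_\phi$, say $a=c+de+S$ with $c$ in $O$. Then $da=\phi$ by (F3), and $S$ is an integral cycle of $(W,O)$. For $\psi\in\mathcal Z_0^{q+1}(X,V)$ we get $\int a\wedge\psi=\int S\wedge\psi\in\mathbb Z$. Lemma 2.2 now gives $a|_U\in\mathcal Z_0^p(U,A)$.

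For (A), take a spark with $dc=\Phi-R$. By Lemma 2.1 we may subtract a smooth form so that $\Phi=0$ on $U$. Then $c$ is closed near $A$, and we make it vanish near $A$. Since $H_q(W,O)=0$, adding a rectifiable chain to $c$ replaces $R$ by a singular cycle in $O$. Now $c$ is a cycle of $(W,O)$. By (6.1), subtracting one more smooth form, closed on $U$ and zero near $A$, makes its class zero. Then $(\dagger)$ applies. ∎

Now take $A=\partial X$. Represent $\alpha\in\hat{\mathbb H}^p(X,\partial X)$ and $\beta\in\hat{\mathbb H}^q(X)$ by sparks $c,c'$ with curvatures $\Phi,\Psi$, where $dc=\Phi-R$ and $R\wedge c'$ is defined. The star product of [HL] is the class of $c\wedge\Psi+(-1)^{p+1}R\wedge c'$, and its value on $[X]$ is the total integral of this current mod $\mathbb Z$.

**Proposition 6.3.** *For this product, $(\alpha*\beta)[X]=[\alpha,\beta]$.*

**Proof.** By Proposition 6.2 and its mirror image we may take $c=a+c_\phi$ and $c'=b+c_\psi$. Here $c_\phi$ and $R$ are compactly supported in $\{g>p+\frac12\}$, while $c_\psi$ and $\psi$ are compactly supported in $\{g<p+\frac12\}$. So $R\wedge c'=R\wedge b$ and $c_\phi\wedge\psi=0$. The form $c_\phi$ has compact support in the interior of $X$, and $dc_\phi=\phi-R$. Therefore
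$$
\int c_\phi\wedge db=(-1)^{p+1}\int(\phi-R)\wedge b.
$$
The terms involving $R$ cancel, and we are left with
$$
(\alpha*\beta)[X]\equiv\int a\wedge(db+\psi)+(-1)^{p+1}\int\phi\wedge b.\qquad∎
$$

The proofs of Proposition 4.2, Theorem 5.1 and Corollary 5.4 use characters only through Proposition 3.1. They therefore hold for $\hat{\mathbb H}$, which gives [HL, Theorem 5.1] in its original form. Since $\hat H$ and $\hat{\mathbb H}$ have the same presentation, we have also reproved that they are isomorphic.
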